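\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\im}{\operatorname{Im}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}
\title[Compatible ideals are trace ideals]{A short proof that compatible ideals in $\mathbb{Q}$-Gorenstein rings are trace ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polstra and Schwede proved that every uniformly compatible ideal $I$ of an $F$-finite, $F$-pure, $\bQ$-Gorenstein local ring is the trace ideal of a finite ring map. We give a short proof that uses neither cyclic covers nor the finiteness of the set of compatible ideals. The map is defined by explicit equations and is faithfully flat away from $V(I)$. The ring need not be local, and it has to be $\bQ$-Gorenstein only at the minimal primes of $I$.
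\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be an $F$-finite ring of characteristic $p>0$. The ideals preserved by all $R$-linear maps $F^e_*R\to R$ are called uniformly compatible. They have their origin in the theory of Frobenius splitting \cite{MR85}, they include the test ideal, and the prime ones are the counterparts of log canonical centers \cite{Sch10}. Finite ring maps $R\to S$ are a source of such ideals, because the image of
\[
\Hom_R(S,R)\longrightarrow R,\qquad \psi\longmapsto\psi(1),
\]
is always uniformly compatible. The test ideal of a normal $\bQ$-Gorenstein domain arises in this way by \cite{BST15}; see also \cite{Smi94,Sin99a}. Polstra and Schwede \cite{PS23} showed that if $R$ is local, $F$-pure and $\bQ$-Gorenstein, then every uniformly compatible ideal $I$ does.

Their proof has two stages. For quasi-Gorenstein $R$, they kill a socle class in local cohomology at each minimal prime of $I$. They do so with a version of the Equational Lemma of Hochster and Huneke \cite{HH92,HL07}, arranged so that the cover is \'etale at the finitely many compatible primes not containing $I$. They then reach $\bQ$-Gorenstein rings through six lemmas on cyclic covers, in which the $p$-part and the prime-to-$p$ part of the index need different arguments. Carvajal-Rojas and Fayolle \cite[Section~6.2]{CF23} gave another treatment of the second stage by means of their theory of tame ramification. Their argument takes the first stage as input, and we know of no other proof.

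We keep the plan of killing one socle class at each minimal prime, and make two changes. First, we cut out the cover by one linear equation together with equations of the form $T_j^q+(\text{lower terms})$. A single identity among these equations shows that the cover is flat at \emph{every} prime outside $V(I)$, so there is no list of primes to protect. Second, we work on $R$ itself, whatever the index $n$ may be. Infinitely many powers of $p$ are congruent modulo $n$, and so infinitely many Frobenius powers of the socle class lie in one finite-dimensional vector space. A linear relation among them takes the place of the cyclic cover.

\begin{MainTheorem}[Corollary~\ref{cor.main}]
Let $I$ be a uniformly compatible ideal of a Noetherian, $F$-finite, $F$-pure ring $R$. Assume that $R_P$ is $\bQ$-Gorenstein for each minimal prime $P$ of $I$, as is the case when $R$ is $\bQ$-Gorenstein. Then
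\[
I=\im\big(\Hom_R(S,R)\to R\big)
\]
for some finite $R$-algebra $S$ that is faithfully flat over $\Spec R\setminus V(I)$. The map $R\to S$ is injective when no minimal prime of $R$ contains $I$.
\end{MainTheorem}

This contains the Main Theorem of \cite{PS23}. Beyond elementary commutative algebra, the proof uses only the basic facts on canonical modules and local cohomology listed in Section~\ref{sec.background}. Theorem~3.1 and Corollary~3.9 of \cite{PS23} also say when $S$ may be taken \'etale at certain primes, or a domain. We recover these supplements in Corollary~\ref{cor.domain}, with no restriction on the index.

\section{Background}\label{sec.background}

All rings are commutative Noetherian $\bF_p$-algebras, and the zero ring is allowed as an algebra. The letters $q,q',q_i$ denote powers of $p$, possibly $1$, and $J^{[q]}$ is the ideal generated by the $q$th powers of the elements of an ideal $J$. We write $F^e_*R$ for $R$ with the module structure $a\cdot F^e_*r=F^e_*(a^{p^e}r)$.

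Let $R$ be $F$-finite. An ideal $I$ is \emph{(uniformly) compatible} if $\varphi(F^e_*I)\subseteq I$ for all $e\geq1$ and all $\varphi\in\Hom_R(F^e_*R,R)$. Compatible ideals remain compatible after localization, since $\Hom_R(F^e_*R,R)$ commutes with localization. If $R$ is $F$-pure, then some $\varphi\colon F_*R\to R$ satisfies $\varphi(F_*r^p)=r$ for all $r$, and so compatible ideals are radical.

\begin{definition}
The \emph{trace ideal} of a finite $R$-algebra $S$ is
\[
\tau_{S/R}=\{\psi(1)\mid \psi\in\Hom_R(S,R)\}.
\]
\end{definition}

Trace ideals commute with localization. For an ideal $J\subseteq R$ and $z\in R$, the equality $z\psi(1)=\psi(z)$ shows that
\begin{equation}\label{eq.colon}
z\in JS\quad\Longrightarrow\quad \tau_{S/R}\subseteq (J:z).
\end{equation}
The next fact is standard; see \cite[Lemma~2.2]{PS23}, or \cite[Lemma~5.1]{Vel26} for this form of the proof.

\begin{lemma}\label{lem.trace}
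If $R$ is $F$-finite and $S$ is a finite $R$-algebra, then $\tau_{S/R}$ is compatible. In particular, it is radical if $R$ is also $F$-pure.
\end{lemma}

\begin{proof}
Given $R$-linear maps $\psi\colon S\to R$ and $\varphi\colon F^e_*R\to R$, the map $s\mapsto\varphi(F^e_*\psi(s^{p^e}))$ is $R$-linear and sends $1$ to $\varphi(F^e_*\psi(1))$.
\end{proof}

As in \cite{PS23}, $\bQ$-Gorenstein rings are not required to be normal or Cohen--Macaulay.

\begin{definition}
Let $(R,\fm)$ be a local ring that is S2, is Gorenstein in codimension $\leq1$, and has a canonical module $\omega$. Then $\omega$ is isomorphic to a reflexive ideal that contains a nonzerodivisor and is invertible in codimension $\leq 1$. We call $R$ \emph{$\bQ$-Gorenstein} if the reflexive hull $\omega^{(n)}$ of $\omega^n$ is principal for some $n\geq1$. This property passes to the localizations $R_P$.
\end{definition}

Let $R$ be such a ring, let $d=\dim R$, let $E$ be the injective hull of $R/\fm$, and let $M$ be a finitely generated module. We use three standard facts.
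\begin{enumerate}
\item[(a)] $H^d_\fm(M)$ is Artinian, so its socle is finite-dimensional over $R/\fm$.
\item[(b)] $H^d_\fm(\omega)\cong E$. This is local duality together with $\Hom_R(\omega,\omega)=R$, which holds because $R$ is S2.
\item[(c)] The map $M\otimes_RE\to\Hom_R(\Hom_R(M,R),E)$ that sends $u\otimes\eta$ to $\varphi\mapsto\varphi(u)\eta$ is bijective. Indeed, both sides are right exact in $M$, and they agree for $M=R$.
\end{enumerate}

\section{Proof of Main Theorem}

The proof is organized around the following condition on an ideal $J\subseteq R$ and an element $z\in R$:
\begin{equation}\label{eq.star}\tag{$*$}
z^q\ \in\ J^{[q]}+\sum_{q'<q}\big(J^{[q]}:J^{[q']}\big)\,z^{q'}\qquad\text{for some }q>1.
\end{equation}
We first show that it produces a cover, and then that compatibility produces a pair satisfying it.

\begin{theorem}\label{thm.cover}
If $(J,z)$ satisfies \eqref{eq.star}, then there is a finite $R$-algebra $S$ such that $z\in JS$ and such that $S_Q$ is a nonzero free $R_Q$-module for every prime $Q\not\supseteq J$.
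\end{theorem}

This is a variant of the Equational Lemma \cite[Theorem~2.2]{HH92}, \cite[Lemma~2.2]{HL07}; what matters here is the freeness. The algebra $S$ is a quotient of the forcing algebra of \cite{Hoc94}. Solving the linear equation for one of the unknowns is a device that also occurs in \cite{Sin99b}.

\begin{proof}
We use the following observation twice. If $A$ is a ring and $f_1,\dots,f_m\in A[T_1,\dots,T_m]$ are such that each $f_j-T_j^q$ has total degree less than $q$, then $A[T]/(f_1,\dots,f_m)$ is free of rank $q^m$ over $A$. Indeed, for multi-indices $\mu,\nu$ with $0\leq\mu_j<q$, the product $T^\mu f^\nu$ is $T^{\mu+q\nu}$ plus terms of lower degree. So these products form an $A$-basis of $A[T]$, and those with $\nu\neq0$ span the ideal $(f_1,\dots,f_m)$.

By \eqref{eq.star} there is an additive polynomial $g(X)=X^q-\sum_{q'<q}c_{q'}X^{q'}$ over $R$ with $g(z)\in J^{[q]}$ and $c_{q'}J^{[q']}\subseteq J^{[q]}$. Write $J=(a_1,\dots,a_m)$ and put $\ell=a_1T_1+\dots+a_mT_m-z$. Then
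\[
g(\ell)=\sum_j a_j^qT_j^q-\sum_{j}\sum_{q'<q}c_{q'}a_j^{q'}T_j^{q'}-g(z).
\]
The coefficients $c_{q'}a_j^{q'}$ and $g(z)$ lie in $J^{[q]}=(a_1^q,\dots,a_m^q)$. Hence
\begin{equation}\label{eq.identity}
g(\ell)=a_1^qf_1+\dots+a_m^qf_m,
\end{equation}
where each $f_j-T_j^q$ is an $R$-linear combination of $1$ and the $T_i^{q'}$ with $q'<q$. Define
\[
S=R[T_1,\dots,T_m]/(\ell,f_1,\dots,f_m).
\]
It is finite over $R$ by the observation, and $z\in JS$ because $\ell=0$ in $S$.

Let $Q\not\supseteq J$, say $a_1\notin Q$. Since $\ell$ divides $g(\ell)$, the identity \eqref{eq.identity} shows that $f_1\in(\ell,f_2,\dots,f_m)$ over $R_Q$. Using $\ell$ to eliminate $T_1$, we get
\begin{equation}\label{eq.chart}
S_Q=R_Q[T_2,\dots,T_m]/(\bar f_2,\dots,\bar f_m),
\end{equation}
where $\bar f_j$ is obtained from $f_j$ by substituting $a_1^{-1}(z-\sum_{i\geq2}a_iT_i)$ for $T_1$. This substitution does not raise degrees, so $S_Q$ is free of rank $q^{m-1}$ by the observation.
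\end{proof}

The next lemma is the only place where the $\bQ$-Gorenstein hypothesis enters. Ideals like the $J_t$ below have been used to approximate $E$ since the work of Williams and MacCrimmon \cite{Wil95,Mac96}. Extracting a monic equation from Frobenius powers that lie in a finitely generated module is the opening step of \cite[Lemma~2.2]{HL07}.

\begin{lemma}\label{lem.equation}
Let $(R,\fm)$ be an $F$-finite $\bQ$-Gorenstein local ring in which $\fm$ is compatible. Then there are an $\fm$-primary ideal $J$ and an element $z\in R\setminus J$ satisfying \eqref{eq.star}.
\end{lemma}

\begin{proof}
Let $d=\dim R$. If $d=0$, take $J=0$ and $z=1$. Otherwise realize $\omega$ as an ideal inside $\fm$ and write $\omega^{(n)}=x_1R$, so that $x_1\in\omega$ is a nonzerodivisor. By prime avoidance, extend $x_1$ to a system of parameters $x_1,\dots,x_d$ of nonzerodivisors such that $\omega R_y$ is invertible, where $y=x_2\cdots x_d$. For this it is enough that $x_2$ vanish on the locus where $\omega$ is not invertible, which has codimension at least two. (If $d=1$, this locus is empty and $y=1$.) Put $x=x_1y$, and for $t\geq1$ consider the $\fm$-primary ideals
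\[
J_t=x_1^t\omega+(x_2^t,\dots,x_d^t).
\]
Since $x_1\in\omega$, the \v{C}ech complex on $x_1,\dots,x_d$ gives $H^d_\fm(\omega^{[q]})=R_x/L_q$, where
\begin{equation}\label{eq.L}
L_q=\omega^{[q]}R_y+\sum_{j\geq2}R_{x/x_j}=\bigcup_{t\geq1}x^{-tq}J_t^{[q]}
\end{equation}
and the union is increasing. As $\omega R_y$ is invertible, we have $\omega^{[q]}R_y=\omega^qR_y$ and $\omega^nR_y=x_1R_y$. Also $x_1$ is a unit in $R_{x/x_j}$ for $j\geq2$. Thus, whenever $q\equiv q'\pmod n$,
\begin{equation}\label{eq.period}
\omega^{[q]}R_y=x_1^{(q-q')/n}\omega^{[q']}R_y\qquad\text{and}\qquad L_q=x_1^{(q-q')/n}L_{q'}.
\end{equation}

By (b), $R_x/L_1\cong E$. Let $\alpha\in R_x$ represent a nonzero socle element $\eta$. We claim that $\fm\alpha^q\subseteq L_q$ for every $q=p^e$. Let $r\in\fm$. Compatibility gives $\varphi(F^e_*r)\eta=0$ for all $\varphi\in\Hom_R(F^e_*R,R)$, so $F^e_*r\otimes\eta=0$ by (c). The claim follows on applying the additive map
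\[
F^e_*R\otimes_R(R_x/L_1)\longrightarrow R_x/L_q,\qquad F^e_*b\otimes[\beta]\longmapsto[b\beta^q].
\]

Now choose infinitely many powers $q_0<q_1<\cdots$ of $p$ that are congruent modulo $n$. By the claim and \eqref{eq.period}, the classes of the elements $x_1^{(q_0-q_i)/n}\alpha^{q_i}$ all lie in the socle of $R_x/L_{q_0}$. By (a), for some $k\geq1$ the $k$th of them is an $R$-linear combination of the earlier ones. Put $q=q_k$ and multiply this relation by $x_1^{(q-q_0)/n}$. We obtain $r_i\in R$ with
\begin{equation}\label{eq.relation}
\alpha^q-\sum_{i<k}r_i\,x_1^{(q-q_i)/n}\alpha^{q_i}\in L_q.
\end{equation}

It remains to clear denominators. For $t\gg0$ set
\[
J=J_t,\qquad z=x^t\alpha\in R,\qquad c_i=x_1^{(q-q_i)/n}x^{t(q-q_i)}.
\]
Then $z\notin J$, because $\alpha\notin L_1$. By \eqref{eq.L} and \eqref{eq.relation} we have $z^q-\sum_{i<k}r_ic_iz^{q_i}\in J^{[q]}$, so we need only check that $c_iJ^{[q_i]}\subseteq J^{[q]}$. Clearly $x_j^{tq}$ divides $c_ix_j^{tq_i}$ for $j\geq2$. Finally,
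\[
c_i\,x_1^{tq_i}\omega^{[q_i]}=x_1^{tq}\,y^{t(q-q_i)}\,x_1^{(q-q_i)/n}\omega^{[q_i]}\subseteq x_1^{tq}\omega^{[q]}
\]
for $t\gg0$, by the first equality in \eqref{eq.period}.
\end{proof}

\begin{corollary}\label{cor.main}
Let $R$ be $F$-finite and $F$-pure, and let $I$ be a compatible ideal such that $R_P$ is $\bQ$-Gorenstein for each minimal prime $P$ of $I$. Then $I=\tau_{S/R}$ for a finite $R$-algebra $S$ such that $S_Q$ is nonzero and free over $R_Q$ for every prime $Q\not\supseteq I$. If no minimal prime of $R$ contains $I$, then $R\to S$ is injective.
\end{corollary}

\begin{proof}
Let $P$ be a minimal prime of $I$. Since $I$ is radical, $PR_P=IR_P$ is compatible, and Lemma~\ref{lem.equation} gives a pair $(J',z')$ in $R_P$. Let $J$ be the preimage of $J'$ in $R$, so that $\sqrt J=P$. After multiplying $z'$ by a unit, we may assume that it is the image of some $w\in R$. Colon ideals and Frobenius powers commute with localization, so for some $s\notin P$ and some $q>1$,
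\[
sw^q\in J^{[q]}+\sum_{q'<q}\big(J^{[q]}:J^{[q']}\big)w^{q'}.
\]
Multiplying by $s^{q-1}$ shows that $J$ and $z=sw$ satisfy \eqref{eq.star} in $R$. Moreover $(J:z)\subseteq P$, because $z'\notin J'$. Let $S(P)$ be the algebra that Theorem~\ref{thm.cover} attaches to $(J,z)$.

Let $S$ be the tensor product over $R$ of the algebras $S(P)$, with $S=R$ if $I=R$. By \eqref{eq.colon}, $\tau_{S/R}$ lies in every $P$, and hence in $I$. If $Q\not\supseteq I$, then $Q$ contains none of the ideals $J$, so $S_Q$ is nonzero and free. By Nakayama's lemma $1$ is part of a basis of $S_Q$, and therefore $\tau_{S/R}\not\subseteq Q$. Since $\tau_{S/R}$ is radical by Lemma~\ref{lem.trace}, it equals $I$.

Finally, $I$ annihilates the kernel of $R\to S$, by \eqref{eq.colon} applied to the zero ideal. If $I$ lies in no minimal prime of the reduced ring $R$, then it contains a nonzerodivisor, and the kernel is zero.
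\end{proof}

The Main Theorem is now proved. The supplements mentioned in the introduction come from the freedom in choosing the $f_j$ in \eqref{eq.identity}. We perturb them by linear terms, as Singh does in \cite{Sin99b} to obtain separable extensions. The prime avoidance step and the deduction of (2) from (1) follow the proof of \cite[Theorem~3.1]{PS23}. For (2), and nowhere else, we use the theorem that an $F$-finite $F$-pure ring has only finitely many compatible ideals \cite{Sch09,KM09}.

\begin{corollary}\label{cor.domain}
Let $R$ and $I$ be as in Corollary~\ref{cor.main}, and let $\mathcal Q$ be a finite set of primes not containing $I$.
\begin{enumerate}
\item The algebra $S$ of Corollary~\ref{cor.main} can be chosen so that $S_Q$ is \'etale over $R_Q$ for all $Q\in\mathcal Q$.
\item If $R$ is a normal domain and $I\neq0$, then $I=\tau_{S'/R}$ for a finite extension domain $S'$ that is \'etale over each $Q\in\mathcal Q$.
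\end{enumerate}
\end{corollary}

\begin{proof}
(1) It suffices to treat each factor $S(P)$, so we return to the proof of Theorem~\ref{thm.cover}. Choose the generators of $J$ so that $a_1$ lies in no member of $\mathcal Q$. For any $h_2,\dots,h_m\in R$ we may replace $f_j$ by $f_j+a_1^qh_jT_j$ for $j\geq2$, and $f_1$ by $f_1-\sum_{j\geq2}a_j^qh_jT_j$, without affecting \eqref{eq.identity} or the form of the $f_j$. The partial derivatives of the $f_j$ are constants, so the Jacobian matrix of \eqref{eq.chart} is $a_1^{-1}$ times
\[
B+a_1^{q+1}\diag(h_2,\dots,h_m),
\]
where $B$ is a matrix over $R$ independent of the $h_j$. Let $\Delta_j$ be the principal minor of the displayed matrix on the indices $2,\dots,j$, with $\Delta_1=1$. Then $\Delta_j=u_j+a_1^{q+1}\Delta_{j-1}h_j$, where $u_j$ depends only on $h_2,\dots,h_{j-1}$. Successively choose $h_j$ to lie in exactly those maximal members of $\mathcal Q$ that do not contain $u_j$. By induction, $\Delta_j$ lies in no member of $\mathcal Q$. For $j=m$ this is the Jacobian criterion for $S_Q$ to be \'etale.

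(2) Enlarge $\mathcal Q$ to include all compatible primes not containing $I$, and take $S$ as in (1). Let $S'=S/\fp$, where $\fp$ is a prime lying over $(0)$. For $Q\in\mathcal Q$, the ring $S_Q$ is finite \'etale over the normal domain $R_Q$, so it is a product of normal domains, one of which is $S'_Q$. Thus $S'_Q$ is nonzero, \'etale and free, and $\tau_{S'/R}\not\subseteq Q$. By Lemma~\ref{lem.trace}, $\tau_{S'/R}$ is radical and compatible. Its minimal primes have the form $(\tau_{S'/R}:r)$, so they too are compatible, by the formula $r\varphi(F^e_*a)=\varphi(F^e_*(r^{p^e}a))$. None of them is in $\mathcal Q$, so all of them contain $I$. Hence $I\subseteq\tau_{S'/R}\subseteq\tau_{S/R}=I$.
\end{proof}

The case $I=0$ left out of (2) is trivial. If the domain $R$ is not a field, then $0$ is the trace ideal of the field $R/\fm$ for any maximal ideal $\fm$. If $R$ is a field, only the zero algebra has trace ideal $0$.

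\section{Further questions and examples}

The construction can be carried out by hand. Let
\[
R=\bF_2[x,y,z]/(z^2+xyz+x^3+y^7),
\]
which is $F$-pure by Fedder's criterion \cite{Fed83}. Take $J=(x,y)$ and $g(X)=X^2+xyX$, so that $g(z)=x^3+y^7\in J^{[2]}$. With $\ell=xT_1+yT_2+z$, the identity \eqref{eq.identity} reads
\[
g(\ell)=x^2\,(T_1^2+yT_1+x)+y^2\,(T_2^2+xT_2+y^5).
\]
The algebra $S$ cut out by $\ell$ and the two polynomials in parentheses is locally free of rank two away from the origin. Since $z\in JS$ and $z\notin J$, its trace ideal is $(x,y,z)$.

Polstra and Schwede ask whether the $\bQ$-Gorenstein hypothesis can be removed, and they note that this would make $F$-finite splinters strongly $F$-regular \cite[Question~1]{PS23}. By the proof of Corollary~\ref{cor.main}, it would be enough to answer the following question affirmatively. We do not know the answer.

\begin{question}
Let $(R,\fm)$ be an $F$-finite $F$-pure local ring in which $\fm$ is compatible. Must some $\fm$-primary ideal $J$ and some $z\notin J$ satisfy \eqref{eq.star}?
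\end{question}

They also ask what remains true without $F$-purity \cite[Question~2]{PS23}. Neither Theorem~\ref{thm.cover} nor Lemma~\ref{lem.equation} uses that hypothesis, and the minimal primes of any compatible ideal are compatible, by the formula in the proof of Corollary~\ref{cor.domain}. So for every compatible ideal $I$ of an $F$-finite $\bQ$-Gorenstein ring, the same construction gives a finite algebra $S$ with $\sqrt{\tau_{S/R}}=\sqrt I$. Our argument does not control $\tau_{S/R}$ beyond its radical.

\begin{thebibliography}{Sin99b}

\bibitem[BST15]{BST15}
M.~Blickle, K.~Schwede, and K.~Tucker, \emph{$F$-singularities via alterations}, Amer. J. Math. \textbf{137} (2015), 61--109.

\bibitem[CF23]{CF23}
J.~Carvajal-Rojas and A.~Fayolle, \emph{On tame ramification and centers of $F$-purity}, arXiv:2308.02660.

\bibitem[Fed83]{Fed83}
R.~Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. \textbf{278} (1983), 461--480.

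\bibitem[Hoc94]{Hoc94}
M.~Hochster, \emph{Solid closure}, Contemp. Math. \textbf{159} (1994), 103--172.

\bibitem[HH92]{HH92}
M.~Hochster and C.~Huneke, \emph{Infinite integral extensions and big Cohen--Macaulay algebras}, Ann. of Math. (2) \textbf{135} (1992), 53--89.

\bibitem[HL07]{HL07}
C.~Huneke and G.~Lyubeznik, \emph{Absolute integral closure in positive characteristic}, Adv. Math. \textbf{210} (2007), 498--504.

\bibitem[KM09]{KM09}
S.~Kumar and V.~B. Mehta, \emph{Finiteness of the number of compatibly split subvarieties}, Int. Math. Res. Not. IMRN (2009), 3595--3597.

\bibitem[Mac96]{Mac96}
B.~MacCrimmon, \emph{Strong $F$-regularity and boundedness questions in tight closure}, Ph.D. thesis, University of Michigan, 1996.

\bibitem[MR85]{MR85}
V.~B. Mehta and A.~Ramanathan, \emph{Frobenius splitting and cohomology vanishing for Schubert varieties}, Ann. of Math. (2) \textbf{122} (1985), 27--40.

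\bibitem[PS23]{PS23}
T.~Polstra and K.~Schwede, \emph{Compatible ideals in $\mathbb{Q}$-Gorenstein rings}, Proc. Amer. Math. Soc. \textbf{151} (2023); arXiv:2007.13810.

\bibitem[Sch09]{Sch09}
K.~Schwede, \emph{$F$-adjunction}, Algebra Number Theory \textbf{3} (2009), 907--950.

\bibitem[Sch10]{Sch10}
K.~Schwede, \emph{Centers of $F$-purity}, Math. Z. \textbf{265} (2010), 687--714.

\bibitem[Sin99a]{Sin99a}
A.~K. Singh, \emph{$\mathbb{Q}$-Gorenstein splinter rings of characteristic $p$ are $F$-regular}, Math. Proc. Cambridge Philos. Soc. \textbf{127} (1999), 201--205.

\bibitem[Sin99b]{Sin99b}
A.~K. Singh, \emph{Separable integral extensions and plus closure}, Manuscripta Math. \textbf{98} (1999), 497--506.

\bibitem[Smi94]{Smi94}
K.~E. Smith, \emph{Tight closure of parameter ideals}, Invent. Math. \textbf{115} (1994), 41--60.

\bibitem[V\'el26]{Vel26}
J.~D. V\'elez, \emph{Splitting module-finite extensions over singular local rings}, arXiv:2611.14347.

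\bibitem[Wil95]{Wil95}
L.~J. Williams, \emph{Uniform stability of kernels of Koszul cohomology indexed by the Frobenius endomorphism}, J. Algebra \textbf{172} (1995), 721--743.

\end{thebibliography}

\end{document}
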